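\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Exact $U$-independent states of the two-dimensional Hubbard model and their removal by the off-site interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenstates without double occupancy, whose energies do not depend on $U$, for $N\geq3$ electrons of total spin $S$ in the Extended Hubbard Model on an $L\times L$ torus. For vanishing off-site interaction $V$, we determine in closed form, for all $N$ and $L\geq4$, the states that stay free of double occupancy in an arbitrary uniform electric field. At fixed $N$ they account for all $U$-independent levels, up to a relative error $O(1/L)$. The fraction of such levels tends to $2/N!$ for $S\leq N/2-2$, and to $C_{N-1}/N!$ for $S=N/2-1$, where $C_n$ is the Catalan number. For four electrons this gives $1/12$ of the singlets and $5/24$ of the triplets. We then prove that the off-site interaction creates double occupancy. For all but finitely many $V$ at each size, the fraction falls to $O(1/L)$ in every sector $S<N/2$. For every $V\neq0$, no state with $S\leq N/2-2$ stays free of double occupancy in all fields. Finally, we show that the change reported earlier in the first excited state of the $4\times4$ cluster is a level crossing.

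\medskip
\textbf{PACS numbers:} 71.10.Fd, 71.27.+a, 02.20.-a
\end{abstract}

\section{Introduction}

The Extended Hubbard Model (EHM) combines a hopping $t$, an on-site interaction $U$ and a nearest-neighbour interaction $V$. It is one of the simplest settings for the study of magnetism, charge order and pairing. At $V=0$ the chain is solved by the Bethe ansatz \cite{LW}, but in two dimensions only special eigenstates are known exactly. Among them are the states with no doubly occupied site, which we call \emph{doublon-free}. Their energies do not depend on $U$.

Fully polarized states are trivially doublon-free, and Yang and Zhang built $\eta$-pairing multiplets on them \cite{YZ}. Other examples are the ``$W=0$ pairs'' \cite{Cini} and the families constructed by Ye et al.\ \cite{Ye}. The work closest to ours is that of Bruus and Angl\`es d'Auriac \cite{BA}. They found many interaction-independent states of four electrons on $L\times L$ lattices with $3\leq L\leq6$, and gave analytic constructions based on permuting components of the momenta. We take that idea from them.

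Kov\'acs and Gul\'acsi \cite{KG} reduced the ground-state problem of four electrons on the $4\times4$ lattice to a space of dimension $85$, in which $40\%$ of the levels are independent of $U$. Harir, Bennai and Boughaleb \cite{HBB} diagonalized the EHM numerically in the same space. Its first excited state is doublon-free at $V=0$, and they found a nonzero double occupancy at $V/t=0.5$ and $1$. They inferred that the off-site interaction reduces the number of $U$-independent levels.

To our knowledge, these levels have not been counted for general size and particle number, and the effect of $V$ on them has not been proved. Here we treat both questions analytically for every $N\geq3$. At $V=0$ we classify a space of exact eigenstates. We show that it contains all $U$-independent levels for prime $L$ and generic flux, and asymptotically all of them for periodic boundary conditions. These levels form an explicit positive fraction of each spin sector. We then prove that a generic $V$ reduces this fraction to $O(1/L)$ whenever $S<N/2$. For driven states with $S\leq N/2-2$, we prove complete removal for every $V\neq0$ and every $L\geq4$.

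Section 2 defines the model and establishes three tools. Section 3 treats $V=0$, then $V\neq0$, and finally the $4\times4$ cluster. Section 4 concludes.

\section{Model and Formalism}

We place $N\geq3$ electrons on the torus $\mathbb Z_L^2$, with $L\geq4$, and set $t=1$. In a uniform vector potential $\theta=(\theta_x,\theta_y)$ the Hamiltonian is
\begin{equation}
H(\theta)=-\sum_{\alpha=x,y}\left(e^{i\theta_\alpha}T_\alpha+e^{-i\theta_\alpha}T_\alpha^\dagger\right)+UD+VW ,
\end{equation}
where
\[
T_\alpha=\sum_{r,s}c^\dagger_{r+e_\alpha,s}c_{r,s},\qquad
D=\sum_r n_{r\uparrow}n_{r\downarrow},\qquad
W=\sum_{\langle r,r'\rangle}n_rn_{r'} ,
\]
and each bond is counted once. The model of \cite{HBB} is the case $\theta=0$, $N=L=4$. We write $\cH_S$ for the states of total spin $S$ with $S_z=S$, so that each multiplet is counted once. A subscript $S$ on a subspace denotes its intersection with $\cH_S$.

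We consider two spaces of doublon-free states. Neither depends on $U$.
\begin{itemize}
\item $\cK(V,\theta)$ is the span of the doublon-free eigenvectors of $H(\theta)$, that is, the largest invariant subspace of $\ker D$. Every eigenvector orthogonal to it has $\langle D\rangle>0$. By the Hellmann--Feynman theorem, all levels in the orthogonal complement increase strictly with $U$. Hence $\dim\cK$ is the number of $U$-independent levels.
\item $\cP(V)$ is the largest subspace of $\ker D$ invariant under all the $H(\theta)$. It consists of the states that stay doublon-free for every time dependence of $\theta$, that is, in every uniform electric field. We call these states \emph{protected}.
\end{itemize}
Clearly $\cP(V)\subset\cK(V,\theta)$. The functions $1,e^{\pm i\theta_x},e^{\pm i\theta_y}$ are linearly independent, so $\cP(V)$ is also the largest subspace of $\ker D$ invariant under $T_\alpha$, $T_\alpha^\dagger$ and $VW$. In particular $\cP(V)\subset\cP(0)$.

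We write states as functions $\psi(x_1,\dots,x_N;y_1,\dots,y_N)$ with values in the space of $N$ spins. Let $X_{ij}$, $Y_{ij}$ and $\Sigma_{ij}$ exchange the $x$ coordinates, the $y$ coordinates and the spins of electrons $i$ and $j$. Fermi statistics reads $X_{ij}Y_{ij}\Sigma_{ij}\psi=-\psi$. The central object is
\begin{equation}\label{Z}
Z=\{\psi:\ (1+X_{ij})(1+Y_{ij})\psi=0\ \text{ for all } i<j\}.
\end{equation}

The first tool concerns one lattice direction.

\begin{lemma}\label{prop}
Let $\phi$ be a vector-valued function on $\mathbb Z_L^N$, and let $(T\phi)(x)=\sum_j\phi(\dots,x_j-1,\dots)$.

(i) If $T^n\phi$ vanishes on $x_2=x_1$ for all $n\geq0$, then $(1+X_{12})\phi=0$.

(ii) If $X_{12}\phi=-\phi$ and $T^n\phi$ vanishes on $x_2=x_1+1$ for all $n\geq0$, then $\phi=0$.
\end{lemma}

\begin{proof}
In (i), replace $\phi$ by $(1+X_{12})\phi$. Suppose that every $\chi=T^n\phi$ vanishes for $x_2-x_1=0,\dots,d$. This holds with $d=0$ in (i) and with $d=1$ in (ii). Evaluating $T\chi$ at $x_2-x_1=d$ gives
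\[
\chi(x_1-1,x_2,\dots)+\chi(x_1,x_2-1,\dots)=0 .
\]
For $d\geq1$ the second term is zero. For $d=0$ it equals the first, by symmetry. So $\chi$ also vanishes at separation $d+1$, and by induction everywhere.
\end{proof}

The second tool concerns the symmetric group $S_N$. For a partition $\lambda$ of $N$, let $[\lambda]$ be the irreducible representation, $d_\lambda$ its dimension and $\lambda'$ the conjugate partition, so that $[\lambda']=[\lambda]\otimes\sgn$. The content of a box is its column index minus its row index, and $c(\lambda)$ is the sum of the contents. We use the following standard facts \cite{FH,OV}.
\begin{itemize}
\item The sum of all transpositions acts on $[\lambda]$ as $c(\lambda)$.
\item Under $S_{N-1}$, $[\lambda]$ is the direct sum of the $[\lambda^-]$ obtained by removing one box. On $[\lambda^-]$, the element $\sum_{i<N}(i\,N)$ acts as the content of that box.
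\item Let $\St\subset\mathbb C^N$ be the space of vectors with zero sum. The hook $h_a=(N-a,1^a)$ satisfies $[h_a]=\Lambda^a\St$, $h_a'=h_{N-1-a}$ and $c(h_a)=\binom N2-Na$.
\end{itemize}

\begin{lemma}\label{class}
Let $A$ be the subspace of $[\lambda]\otimes[\mu]\otimes[\nu]$ on which $S_N$ acts by the sign. Let $I\subset A$ be defined by
\begin{equation}\label{rel}
(\tau^{(1)}+\tau^{(2)}+\tau^{(3)})\,\xi=\xi\quad\text{for every transposition }\tau ,
\end{equation}
where $\tau^{(j)}$ acts on the $j$th factor only. Then $I\neq0$ if and only if

(a) one of the three partitions is $(N)$ and the other two are conjugate, or

(b) they are hooks $h_a,h_b,h_c$ with $a+b+c=N-1$.

\noindent In these cases $I=A$ and $\dim I=1$.
\end{lemma}

\begin{proof}
On $A$ we have $1-\tau^{(1)}-\tau^{(2)}-\tau^{(3)}=(1-\tau^{(1)})(1-\tau^{(2)})$, and the right side is a nonnegative operator. Its sum over $\tau$ acts on $A$ as the number $\binom N2-c(\lambda)-c(\mu)-c(\nu)$. This number is zero in cases (a) and (b), so there $I=A$.

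In case (a), $\dim A=1$ by Schur's lemma. In case (b), the wedge product onto $\Lambda^{N-1}\St=\sgn$ shows that $A\neq0$. To bound its dimension, expand $\xi\in A$ in the basis $e_{J_1}\otimes e_{J_2}\otimes e_{J_3}$ of $\Lambda^a\mathbb C^N\otimes\Lambda^b\mathbb C^N\otimes\Lambda^c\mathbb C^N$. If two indices lie outside $J_1\cup J_2\cup J_3$, their transposition fixes the basis vector, so its coefficient vanishes. Only disjoint triples remain. They form one orbit of $S_N$, so $\dim A=1$.

We prove necessity by induction on $N$, the case $N=1$ being trivial. Let $N=n+1$ and $0\neq\xi\in I$. Choose a nonzero component of $\xi$ in some $[\lambda^-]\otimes[\mu^-]\otimes[\nu^-]$. This component is antisymmetric and satisfies (\ref{rel}) for $S_n$, so the smaller triple is of type (a) or (b). Summing (\ref{rel}) over $\tau=(i\,N)$ shows that the contents of the three added boxes have sum $n$.

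Suppose first that the smaller triple is of type (a), say $\nu^-=(n)$ and $\mu^-=(\lambda^-)'$. The box added to $\nu^-$ has content $n$ or $-1$. If it is $n$, the other two contents are opposite. An addable box is determined by its content, so $\mu=\lambda'$ and we obtain (a). If it is $-1$, the other two contents have sum $n+1$. They are at most the lengths of the first row and the first column of $\lambda^-$, whose sum is at most $n+1$, with equality only for a hook. So $\lambda^-$ and $\mu^-$ are hooks, both boxes go in the first rows, and we obtain (b).

Otherwise the smaller triple consists of hooks with $a+b+c=n-1$ and $a,b,c\geq1$. The addable boxes of $(n-a,1^a)$ have contents $n-a$, $-a-1$ and possibly $0$. If at most one box is added in a first row, the contents have sum less than $n$. So two are, say those of $\lambda$ and $\mu$. They contribute $2n-a-b=n+c+1$. The third content is then $-c-1$, which gives the hooks $h_a,h_b,h_{c+1}$, of type (b).
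\end{proof}

After conjugation of the partitions, (\ref{rel}) also describes the equations of degree $N$ for three-index tensors of border rank $N-1$ \cite[Sec.~3]{LM}. There, case (a) gives minors of flattenings and case (b) includes Strassen's equations \cite{Str}. Landsberg and Manivel worked out low degrees \cite{LM}. What we need here is the completeness of the list for all $N$.

The third tool controls the degeneracies of the free spectrum. A \emph{block} is the subspace of $\cH_S$ with given multisets $\{k_1,\dots,k_N\}$ of $x$ momenta and $\{l_1,\dots,l_N\}$ of $y$ momenta, all in $(2\pi/L)\mathbb Z_L$. The two lists may be paired in any way. On a block, $T_\alpha$, $T_\alpha^\dagger$ and the translations are scalars. We call a block \emph{regular} if the $k_a$ are distinct, the $l_a$ are distinct, and no other block has both the same total momentum and the same kinetic energy at $\theta=0$. All constants in $O(\cdot)$ below depend only on $N$.

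\begin{lemma}\label{reg}
Only $O(L^{2N-1})$ blocks are not regular.
\end{lemma}

\begin{proof}
We use Mann's theorem \cite{Mann}. If a rational linear combination of $n$ roots of unity vanishes and no proper subsum does, then the ratio of any two of these roots has order dividing the product of the primes up to $n$.

Let $m$ be the product of the primes up to $8N$, and let $p=(k_1,\dots,k_N,l_1,\dots,l_N)$. Discard the $O(L^{2N-1})$ lists for which $m(p_i\pm p_j)\equiv0$ for some $i\neq j$, or $2mp_j\equiv0$ for some $j$, modulo $2\pi$. If $\tilde p$ has the same energy as a remaining list $p$, then
\[
\sum_j(e^{ip_j}+e^{-ip_j})-\sum_j(e^{i\tilde p_j}+e^{-i\tilde p_j})=0 .
\]
Split this sum into minimal vanishing subsums. By Mann's theorem the $4N$ terms $e^{\pm ip_j}$ lie in different subsums. Each of these needs one of the other $4N$ terms, and so contains exactly one. Hence $\tilde p$ is a signed permutation of $p$.

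Unless this signed permutation merely reorders the $k_a$ and the $l_a$ separately, equality of the total momenta imposes a nontrivial linear congruence on $p$, with coefficients in $\{0,\pm1,\pm2\}$. Each such congruence has at most $2L^{2N-1}$ solutions, and their number depends only on $N$.
\end{proof}

\section{Results and discussion}

We begin with $V=0$. Put $n_\pm=N/2\pm S$ and $\sigma=(n_+,n_-)$. Let $F_\lambda$ be the irreducible representation of $GL(L)$ with Young diagram $\lambda$, which is zero if $\lambda$ has more than $L$ rows.

\begin{theorem}\label{T1}
The protected space at $V=0$ is $\cP(0)=Z$. It is spanned by exact eigenstates which have their free-electron energies for all $U$ and $\theta$. For $S\leq N/2-2$,
\begin{align}
Z_S&=(F_{(1^N)}\otimes F_\sigma)\oplus(F_\sigma\otimes F_{(1^N)}),\label{low}\\
\dim Z_S&=2\binom LN\,\frac{2S+1}{n_++1}\binom{L+n_+-1}{n_+}\binom{L+n_--2}{n_-}.\nonumber
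\end{align}
For $S=N/2-1$,
\begin{align}
Z_S&=\bigoplus_{a+b=N-2}F_{h_a'}\otimes F_{h_b'},\label{high}\\
\dim Z_S&=\sum_{a+b=N-2}\binom{N-1}a\binom{N-1}b\binom{L+a}N\binom{L+b}N .\nonumber
\end{align}
In each product the first factor refers to $x$ and the second to $y$. Protected states with $S<N/2$ exist if and only if $N\leq2L-2$.
\end{theorem}

\begin{proof}
When electrons $i$ and $j$ are on the same site, the equation in (\ref{Z}) reads $4\psi=0$. So $Z\subset\ker D$. The operators $T_\alpha$ and $T_\alpha^\dagger$ commute with all $X_{ij}$ and $Y_{ij}$, hence $Z\subset\cP(0)$.

Conversely, let $\psi\in\cP(0)$. All $T_x^nT_y^{n'}\psi$ vanish on $x_1=x_2$, $y_1=y_2$. Lemma \ref{prop}(i) in the $x$ direction shows that all $T_y^{n'}(1+X_{12})\psi$ vanish on $y_1=y_2$. The same lemma in the $y$ direction gives $(1+Y_{12})(1+X_{12})\psi=0$. By antisymmetry this holds for every pair, so $\psi\in Z$.

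The exchanges preserve the momentum multisets. Therefore $Z$ is the sum of its intersections with the blocks, and $H(\theta)$ is a scalar on each of them.

By Schur--Weyl duality, the functions of $x_1,\dots,x_N$ form $\bigoplus_\lambda F_{\lambda'}\otimes[\lambda]$, where $(i\,j)$ acts on $[\lambda]$ as $-X_{ij}$. The same holds for $y$, and the spin states with $S_z=S$ and total spin $S$ form $[\sigma]$. Thus
\[
\cH_S=\bigoplus_{\lambda,\mu}F_{\lambda'}\otimes F_{\mu'}\otimes A(\lambda,\mu,\sigma),
\]
with $A$ as in Lemma \ref{class}. On fermionic states $(1+X_{ij})(1+Y_{ij})=1+X_{ij}+Y_{ij}-\Sigma_{ij}$, so (\ref{Z}) is exactly (\ref{rel}).

If $S\leq N/2-2$, then $\sigma$ is not a hook, and Lemma \ref{class} leaves $(\lambda,\mu)=((N),\sigma')$ and $(\sigma',(N))$. If $S=N/2-1$, then $\sigma=h_1$, and it leaves $(h_a,h_b)$ with $a+b=N-2$. This proves (\ref{low}) and (\ref{high}). The dimensions follow from the hook-content formula. The first is nonzero exactly when $N\leq L$. The second is nonzero exactly when one can choose $a,b\geq N-L$, that is, when $N\leq2L-2$.
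\end{proof}

The states (\ref{low}) are spanned by products of a Slater determinant in one coordinate with a bosonic function of the other coordinate and the spin. The states (\ref{high}) with $a,b\geq1$ are totally antisymmetric in neither coordinate. For $N=L=4$ there are $40$ protected singlets and $315$ protected triplets.

At a fixed flux, extra degeneracies can produce further $U$-independent levels. The next theorem shows that they are absent or rare. Let $C_n=\binom{2n}n/(n+1)$.

\begin{theorem}\label{T2}
(i) If $L$ is prime and $e^{i\theta_x},e^{i\theta_y}$ are algebraically independent over $\mathbb Q$, then $\cK(0,\theta)=Z$ for every $N$.

(ii) For periodic boundary conditions and all $L\geq4$, at fixed $N$,
\begin{equation}\label{frac}
\frac{\dim\cK_S(0,0)}{\dim\cH_S}=f_{N,S}+O(1/L),\qquad
f_{N,S}=\begin{cases}2/N!,&S\leq N/2-2,\\ C_{N-1}/N!,&S=N/2-1.\end{cases}
\end{equation}
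\end{theorem}

\begin{proof}
A doublon-free vector lying in a single block is a joint eigenvector of the $T_\alpha$ and $T_\alpha^\dagger$. It is therefore protected, and belongs to $Z$.

(i) By algebraic independence, two blocks of equal kinetic energy have equal sums $\sum_a e^{ik_a}$ and equal sums $\sum_a e^{il_a}$. For prime $L$, every rational relation among the $L$th roots of unity is a multiple of their total sum. All the multisets have $N$ elements, so the two blocks coincide. Every doublon-free eigenvector thus lies in a single block.

(ii) The space $\cK_S(0,0)$ is the sum of its intersections with the joint eigenspaces of kinetic energy and total momentum. A regular block $B$ is such an eigenspace, so it contributes exactly $Z\cap B$. It has dimension $N!\,d_\sigma$. The weight space of $F_{\lambda'}$ with $N$ given distinct momenta has dimension $d_\lambda$. Hence $\dim(Z\cap B)$ equals $2d_\sigma$ in case (\ref{low}). In case (\ref{high}), where $d_\sigma=N-1$, it equals
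\[
\sum_{a+b=N-2}\binom{N-1}a\binom{N-1}b=\binom{2N-2}{N-2}=C_{N-1}\,d_\sigma .
\]
By Lemma \ref{reg} there are $\binom LN^2-O(L^{2N-1})$ regular blocks, and the other blocks have total dimension $O(L^{2N-1})$.
\end{proof}

On a large lattice, then, one third of the three-electron doublets are independent of $U$. For four electrons the proportions are $1/12$ for singlets and $5/24$ for triplets.

\bigskip

We now switch on the off-site interaction. The first result has no exceptional couplings and no error term. It includes the singlets of the $4\times4$ cluster at the values of $V$ used in \cite{HBB}.

\begin{theorem}\label{T3}
If $V\neq0$, $L\geq4$ and $S\leq N/2-2$, then $\cP_S(V)=0$. In other words, every such state acquires double occupancy in some uniform electric field.
\end{theorem}

\begin{proof}
Since $\cP_S(V)\subset Z_S$, each of its elements splits according to (\ref{low}) as $\psi=\psi^x+\psi^y$. Here $\psi^x$ is antisymmetric in the $x_i$ and $\psi^y$ is antisymmetric in the $y_i$. We claim that
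\begin{equation}\label{claim}
\psi^x=0\quad\text{whenever } x_2=x_1+1 \text{ and } y_1=y_2 .
\end{equation}
As $\cP_S(V)$ is invariant under $W$, it suffices to prove this when $\psi$ is an eigenvector of $W$.

Suppose that $\psi^x(x;y)\neq0$ at such a point. The $x_i$ are then distinct. The function $\psi^x$ is symmetric under simultaneous permutations of the $y_i$ and the spins, so it is nonzero at every rearrangement of $y$. At all these points $\psi^y=0$, because two $y_i$ coincide. Hence $W$ takes the same value at all of them. This value is
\[
W=\sum_{i<j}g_{ij}q_{ij},
\]
where $g_{ij}=1$ if $x_i$ and $x_j$ are adjacent, $q_{ij}=1$ if $y_i=y_j$, and both are zero otherwise.

For four distinct indices put $\partial g=g_{ac}-g_{ad}-g_{bc}+g_{bd}$, and define $\partial q$ in the same way. The alternating sum of $W$ over the rearrangements $1,(ab),(cd),(ab)(cd)$ of $y$ equals $\partial g\,\partial q$. We may rearrange $y$ beforehand. So we reach a contradiction if $\partial g\neq0$ for one quadruple and $\partial q\neq0$ for another.

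For $g$, take the electrons $1,2,3,4$. If $\partial g$ vanished for every ordering, the three ways of pairing them would contain equally many adjacent pairs, hence at least one each. Three pairs chosen from the three pairings form a triangle or a star with three edges. A ring with $L\geq4$ contains neither.

For $q$, note that in $\psi^x$ electrons with equal $y_i$ have symmetric spins. If $N-1$ of them had equal $y_i$, we would have $S\geq N/2-1$. So there are two electrons $b,d$ with $y_b,y_d\neq y_1$. Taking $a=1$ and $c=2$ gives $\partial q=1+q_{bd}>0$. This proves (\ref{claim}).

The map $\psi\mapsto\psi^x$ commutes with $T_x$ and $T_y$, so (\ref{claim}) holds for all $T_x^nT_y^{n'}\psi^x$. By Lemma \ref{prop}(ii), all $T_y^{n'}\psi^x$ vanish on $y_1=y_2$. By Lemma \ref{prop}(i), $Y_{12}\psi^x=-\psi^x$. Then $\Sigma_{ij}\psi^x=-\psi^x$ for every pair, which forces $\psi^x=0$ because $N\geq3$. Exchanging $x$ and $y$ gives $\psi^y=0$.
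\end{proof}

The second result concerns the spectrum itself, without any field.

\begin{theorem}\label{T4}
Let $N\geq3$ and $S<N/2$. For each $L$ there is a finite set $\mathcal E_L$ of algebraic numbers such that, uniformly in $V\notin\mathcal E_L$,
\begin{equation}
\frac{\dim\cK_S(V,0)}{\dim\cH_S}=O(1/L).
\end{equation}
In particular, this bound holds at each size for all sufficiently small $V\neq0$, and at all sizes simultaneously for every transcendental $V$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to one block.} We may set $U=0$, so that $H=H_0+VW$. The space $\cK_S(V,0)$ is the common kernel of the operators $DH^j$ with $0\leq j<\dim\cH_S$. In a rational basis their entries are polynomials in $V$ with rational coefficients. So the dimension is constant outside a finite set $\mathcal E_L$ of algebraic numbers.

Choose nonzero $V_n\to0$ outside $\mathcal E_L$ such that the orthogonal projectors $\Pi_n$ on $\cK_S(V_n,0)$ converge to a projector $\Pi$. The limit has the same rank, satisfies $D\Pi=0$, and commutes with $H_0$ and the translations. It therefore commutes with the projector $P_B$ on any regular block $B$, and $\Pi B\subset Z\cap B$.

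We have $[\Pi_n,H_0+V_nW]=0$ and $P_B[\Pi_n,H_0]P_B=0$, hence $P_B[\Pi_n,W]P_B=0$. In the limit, $\Pi$ commutes with $P_BWP_B$. So $\Pi B=0$ unless $P_BWP_B$ has an eigenvector in $Z\cap B$. By Lemma \ref{reg}, it remains to show that this happens for only $O(L^{2N-1})$ regular blocks.

\emph{Step 2: the interaction within a block.} The amplitude of $W$ for a momentum transfer $(\kappa_x,\kappa_y)$ is $2(\cos\kappa_x+\cos\kappa_y)/L^2$. Within $B$, two electrons can only keep or exchange their $x$ momenta, and likewise their $y$ momenta. Let $\gamma^x_{ij}$ and $\gamma^y_{ij}$ be the cosines of their momentum differences. Then
\[
\frac{L^2}2P_BWP_B=\sum_{i<j}\left[(1+\gamma^x_{ij}X_{ij})(1+Y_{ij})+(1+X_{ij})(1+\gamma^y_{ij}Y_{ij})\right].
\]
By (\ref{Z}), this operator acts on vectors of $Z\cap B$ in the same way as
\begin{equation}
M=R^x(w^x)+R^y(w^y),\qquad R^\alpha(w)=\sum_{a<b}w_{ab}R^\alpha_{ab},
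\end{equation}
with $w^x_{ab}=1-\cos(k_a-k_b)$ and $w^y_{ab}=1-\cos(l_a-l_b)$. Here $R^x_{ab}$ applies $1+Y$ to the two electrons that carry $k_a$ and $k_b$. Similarly, $R^y_{ab}$ applies $1+X$ to those that carry $l_a$ and $l_b$.

Labelling the momenta identifies all regular blocks with one space $\cB$, and $Z\cap B$ with one subspace $\cZ$. These spaces and the $R^\alpha_{ab}$ do not depend on $L$ or on the momenta. Let $G_x$ and $G_y$ be the groups that permute the labels of the $k_a$ and of the $l_a$. Then $R^x$ commutes with $G_y$, and $R^y$ commutes with $G_x$.

Number the electrons so that electron $a$ carries $k_a$. This gives
\begin{equation}\label{model}
\cB=\bigoplus_\mu\,[\mu']\otimes[\mu]\otimes[\sigma].
\end{equation}
The group $G_y$ acts on the first factor, and $R^x_{ab}$ acts as $1-(a\,b)$ on the second. Since $X_{ab}=-Y_{ab}\Sigma_{ab}$, the group $G_x$ acts diagonally on the last two. By Theorem \ref{T1}, $\cZ=\bigoplus[\mu']\otimes E_\mu$, where the sum runs over the allowed pairs $(\lambda,\mu)$ and $E_\mu$ is the unique copy of $[\lambda']$ in $[\mu]\otimes[\sigma]$. We need three descriptions.
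\begin{itemize}
\item The term $\mu=(N)$ is the space $\cZ^y$ of states antisymmetric in $y$. On it $R^x=0$.
\item The term $\mu=\sigma'$ is the space $\cZ^x$ of states antisymmetric in $x$. On it $R^y=0$. Writing $[\sigma']=[\sigma]\otimes\sgn$, the space $E_\mu$ is spanned by $\Omega=\sum_jv_j\otimes v_j$, where the $v_j$ are a real orthonormal basis of $[\sigma]$.
\item For $S=N/2-1$ and $\mu=h_b$, we have $E_\mu=\Lambda^{b+1}\St\subset\Lambda^b\St\otimes\St$.
\end{itemize}

\emph{Step 3: star weights.} Let $w^*_{1b}=\beta_b$ for $b=2,\dots,N$, and let all other $w^*_{ab}$ vanish. Choose the $\beta_b$ positive and distinct, and such that $R^x(w^*)$ is not a scalar on $[\sigma']$. This is possible because $d_\sigma>1$, so that $(1\,2)$ is not a scalar there. We claim that every eigenvector of $R^x(w^*)$ in $\cZ$ belongs to $\cZ^y$.

It suffices to exclude eigenvectors in $E_\mu$ for $\mu\neq(N)$. The vector $\Omega$ is an eigenvector only if the operator is a scalar on $[\sigma']$, which we have excluded. There remains $\mu=h_b$ with $b\geq1$.

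Consider $\Delta=\sum_j\beta_j(1-(1\,j))$ on $\mathbb C^N$. If $\Delta u=\epsilon u$ and $u_1=0$, then $(\beta_j-\epsilon)u_j=0$ for $j\geq2$ and $\sum_j\beta_ju_j=0$, so $u=0$. Hence $\Delta$ has simple spectrum. Let $f_j$ be its eigenvectors in $\St$, with distinct eigenvalues $\epsilon_j$.

A transposition $\tau$ is a reflection, so $1-\tau$ acts on exterior powers as a derivation. The wedge product $f_J$ is therefore an eigenvector of $R^x(w^*)$ with eigenvalue $\sum_{j\in J}\epsilon_j$. A vector of $E_\mu$ has the form
\[
\sum_{|J|=b+1}a_J\sum_{j\in J}\pm\, f_{J\setminus\{j\}}\otimes f_j .
\]
All the basis vectors in this sum are different. Any $a_J\neq0$ contributes $b+1\geq2$ of them, with different eigenvalues. The vector is thus not an eigenvector, and the claim follows.

\emph{Step 4: for small $\delta>0$, the operator $M_\delta=R^x(w^*)+\delta R^y(w^*)$ has no eigenvector in $\cZ$.}

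Suppose first that $S\leq N/2-2$ or $N=3$, so that $\cZ=\cZ^x\oplus\cZ^y$. Let $M_\delta\psi=e\psi$ with $\psi=\psi^x+\psi^y\neq0$. The vector $R^y(w^*)\psi^y$ has $G_x$-type $[\sigma]$, so it is orthogonal to $\cZ^x$. The compression of $R^x(w^*)$ to $\cZ^x$ is a scalar $\eta>0$, namely its normalized trace on $[\sigma']$. Projecting on $\cZ^x$ gives $\eta\psi^x=e\psi^x$. In the same way $\delta\eta\psi^y=e\psi^y$. For $0<\delta<1$ one component must vanish. The other then contradicts Step 3, or Step 3 with $x$ and $y$ exchanged.

Now let $S=N/2-1$ and $N\geq4$. Suppose that unit eigenvectors $\psi_\delta\in\cZ$ exist along a sequence $\delta\to0$. A limit point $\psi_0$ is an eigenvector of $R^x(w^*)$, so $\psi_0\in\cZ^y$. Let $Q$ project on the $G_y$-types that are not hooks. It annihilates $\cZ$ and commutes with $R^x$. The eigenvalue equation thus gives $QR^y(w^*)\psi_\delta=0$, and hence $QR^y(w^*)\psi_0=0$.

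The group $G_y$ acts on $\psi_0$ by the sign. So the map $w\mapsto R^y(w)\psi_0$ is equivariant, up to this sign, on the space of weights
\[
[N]\oplus[N-1,1]\oplus[N-2,2].
\]
Only the last summand is not a hook. It contains $u=e_{13}-e_{14}-e_{23}+e_{24}$, where $e_{ab}$ is the unit weight on the pair $\{a,b\}$. Since $\langle u,w^*\rangle=\beta_3-\beta_4\neq0$, the weight $w^*$ has a nonzero component in that summand. The map annihilates this component, so by irreducibility $R^y(u)\psi_0=0$.

In (\ref{model}) with $x$ and $y$ exchanged, $\psi_0$ is a nonzero vector tensored with $\Omega$. It follows that $(1\,3)-(1\,4)-(2\,3)+(2\,4)$ vanishes on $[\sigma']$, and therefore on $\St$. But this element sends $e_1-e_2$ to $2(e_3-e_4)$, a contradiction.

\emph{Step 5: return to the momenta.} Let $P_\cZ$ be the projector on $\cZ$. An operator $M$ has no eigenvector in $\cZ$ exactly when the matrices $(1-P_\cZ)M^j$, $0\leq j<\dim\cB$, stacked into one matrix, have full column rank. This condition is open, and it is unchanged when $M$ is rescaled.

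The maximal minors of the stacked matrix are Laurent polynomials in $z_a=e^{ik_a}$ and $\tilde z_a=e^{il_a}$, and they do not depend on $L$. Give these variables the complex values
\[
z_1=\tilde z_1=\rho,\qquad z_b=-\frac1{2\beta_b},\qquad \tilde z_b=-\frac1{2\delta\beta_b}\qquad(b\geq2).
\]
As $\rho\to\infty$ we have $M/\rho\to M_\delta$. By Step 4, some minor is not identically zero. A fixed nonzero Laurent polynomial in $2N$ variables vanishes at only $O(L^{2N-1})$ tuples of $L$th roots of unity. This is the bound required in Step 1.
\end{proof}

Theorems \ref{T2} and \ref{T4} give a quantitative form of the reduction inferred in \cite{HBB}. The number of $U$-independent levels in a sector $S<N/2$ is of order $L^{2N}$ at $V=0$, and it is $O(L^{2N-1})$ for generic $V$.

\bigskip

Finally, we return to the level studied in \cite{HBB}, which has energy $-8t$ at $V=0$. It turns out not to be an instance of this effect.

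\begin{proposition}\label{P1}
For $N=L=4$, $\theta=0$ and $V=0$, there is no doublon-free singlet eigenstate of energy $-8t$.
\end{proposition}

\begin{proof}
The $4\times4$ torus is the four-dimensional cube \cite{BA}. Its orbitals are the characters of $\mathbb Z_2^4$. They are labelled by subsets $J\subset\{1,2,3,4\}$ and have energies $2|J|-4$. A doublon-free eigenstate of energy $-8$ is an eigenstate of the kinetic energy, so its amplitudes $\psi(J_1,\dots,J_4)$ are supported on $\sum_i|J_i|=4$. The absence of doublons means that
\[
\sum_{J_1\triangle J_2=J}\psi(J_1,J_2,J_3,J_4)=0\qquad\text{for all }J,J_3,J_4,
\]
where $\triangle$ is the symmetric difference, and similarly for the other pairs. In this sum $|J_1|+|J_2|$ is fixed. If only one unordered pair $J_1\neq J_2$ contributes, Fermi statistics turns the equation into $\Sigma_{12}\psi=\psi$, so the two spins form a triplet. In a four-spin singlet, no spin can form a triplet with two others.

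Amplitudes with two empty sets vanish, since the sum then has a single term. If the sizes are $(0,1,1,2)$, the first spin forms a triplet with both the second and the third, so these amplitudes vanish too. Only the sizes $(1,1,1,1)$ remain. Two different singletons are now the only pair that contributes to their sum, so their spins form a triplet. By the Pauli principle, the orbital of the first electron differs from those of at least two others. Hence $\psi=0$.
\end{proof}

The $85$ basis vectors of \cite[Eqs.~(2)--(4)]{KG} have $S_z=0$ and are even under spin reversal, so they contain only $S=0$ and $S=2$. By Proposition \ref{P1}, the doublon-free level at $-8t$ has $S=2$. The sector $S=2$ is invariant and doublon-free for every $V$, so this level never acquires double occupancy. The first excited state with nonzero double occupancy reported in \cite{HBB} must therefore be a different level, a singlet that has crossed the quintet. This agrees with the observation there that, at $V=0.5t$, the double occupancy returns to zero for large $U$.

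\section{Conclusion}

We have classified, for every $N\geq3$ and $L\geq4$, the states of the square-lattice Hubbard model that stay doublon-free in all uniform electric fields. They are all the $U$-independent states for prime $L$ and generic flux. For periodic boundary conditions they give the exact limiting fractions (\ref{frac}). A generic off-site interaction reduces these fractions to $O(1/L)$ in every sector that is not fully polarized. Any $V\neq0$ removes all protected states with $S\leq N/2-2$. The creation of double occupancy by $V$, previously inferred from one level of one cluster, is thus proved for arbitrary particle number, although that particular level is an unaffected quintet.

The asymptotic statements hold at fixed $N$, not at fixed density. We have not determined the exceptional sets $\mathcal E_L$, and we have not extended Theorem \ref{T3} to $S=N/2-1$. We make no claim about the conductivity, which is also discussed in \cite{HBB}.

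\end{document}
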